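\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\pa}{\mathrm{pa}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\JJ}{\mathsf{J}}
\newcommand{\Qe}{\mathsf{Q}_{\mathrm{ex}}}
\newcommand{\Qi}{\mathsf{Q}_{\mathrm{im}}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}(N)}

\begin{document}
\title{On flows and LP relaxations of polytopes\\ for learning Bayes nets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Studen\'y and Haws \cite{SH11} determined the image, in terms of imsets, of the polyhedron used by Jaakkola et al.\ \cite{Jaa10} for learning Bayesian networks. They proved that its lattice points are exactly the standard imsets, which settled a conjecture from \cite{SV11}. We give a short self-contained proof of both results. The vectors of Jaakkola et al.\ are read as flows in the lattice of subsets, and the constraints on imsets as conditions on cuts. One induction then constructs a pre-image of any feasible vector, and this pre-image is integral whenever the vector is. Neither Farkas' lemma nor unimodularity is needed.
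\end{abstract}

\section{Introduction}

A {\em Bayesian network\/} (BN) is a statistical model described by an acyclic directed graph. Its structure is often learned by maximizing a score that measures how well a graph fits the data. If graphs are suitably encoded by integral vectors, the usual scores become affine functions. To use integer programming one then needs an {\em LP relaxation\/} of the convex hull of the codes, that is, a polyhedron which contains this polytope and has no further lattice points.

One such code is the {\em standard imset\/} \cite{Stu05}, which depends only on the model defined by the graph. Studen\'y and Vomlel \cite{SV11} proposed an implicit outer approximation of the corresponding polytope and conjectured, in particular, that it is an LP relaxation. The {\em characteristic imset\/} \cite{SHL10} is an affinely equivalent zero-one code. Jaakkola et al.\ \cite{Jaa10} encoded the graph itself and gave an explicit LP relaxation $\JJ$ of their polytope.

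Studen\'y and Haws \cite{SH11} linked the two approaches. First, they described the image of $\JJ$ by inequalities on imsets and showed that it contains the approximation from \cite{SV11} (their Corollaries 11 and 19).\footnote{Statement numbers and comments on proofs in \cite{SH11} refer to the version of July 2011.} Second, they showed that this image is an LP relaxation, for both kinds of imsets, and thereby proved the conjecture (Corollaries 21--23). Their first step uses Farkas' lemma and finds generators of the dual cone by an induction with fourteen cases. Their second step uses a Hermite normal form, a matrix factorization that proves unimodularity, and the integrality theorem for unimodular matrices. Their later paper \cite{SH14} treats a different formulation, with extended vectors. We know of no other approach to the results of \cite{SH11}.

In this paper we prove these results, in full, by a single argument; see Theorem~\ref{thm.main} and Corollaries \ref{cor.lift} and~\ref{cor.char}. In \cite{SH11}, the imset components for sets with at most one element are dropped and the equality constraints of $\JJ$ are imposed instead. We keep those components. Finding a pre-image is then an ordinary flow problem, and every solution satisfies the equality constraints automatically. The proof comes down to the cut identity (\ref{eq.cut}) and to Lemma~\ref{lem.flow}.

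That lemma is not new. It is the case without capacities of the feasibility theorems of Gale \cite{Gal57} and Hoffman \cite{Hof60}; for its form on partially ordered sets see \cite{GM14}. We prove it in a few lines by the standard technique of taking unions and intersections of cuts (see \cite{Fra11}). The network has also appeared before. Essentially its incidence matrix is a factor in the unimodularity proof of \cite[Lemma 15]{SH11}, the incidence map is written down in \cite{JS25}, and its transpose describes score equivalent objectives in \cite{CHS17}. Our contribution is the observation that the constraints on imsets are the cut conditions of this network, so that the image and its lattice points are obtained together.

\section{Notation and terminology}

Let $N$ be a finite set with $|N|\geq 2$ and let $\calP$ be its power set. Directed graphs have the node set $N$ and no loops, and $\pa_G(i)=\{j;\ j\to i \mbox{ in } G\}$ is the set of {\em parents\/} of $i$. A graph is {\em acyclic\/} if it has no directed cycle, where two opposite arrows count as a cycle. Equivalently, it has a {\em consistent ordering\/} of nodes, in which each node comes after its parents.

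A {\em lattice point\/} is a vector with integer components. The unit vector in $\mathbb{R}^{\calP}$ indexed by $S\subseteq N$ is denoted by $\delta_S$, and the scalar product by $\langle\cdot,\cdot\rangle$. For a class $\calA\subseteq\calP$, we write $\chi_{\calA}$ for its indicator and put
$$
v[\calA]=\langle\chi_{\calA},v\rangle=\sum_{T\in\calA}v(T)\qquad\mbox{for } v\in\mathbb{R}^{\calP}.
$$
An {\em upper class\/} is a class closed under supersets. It is {\em proper\/} if it is neither empty nor $\calP$, that is, if it contains $N$ but not $\emptyset$. An example is
$$
\calA_C=\{T\subseteq N;\ T\cap C\neq\emptyset\}\qquad\mbox{for }\emptyset\neq C\subseteq N.
$$

\section{Three encodings of Bayes nets}

\subsection{Zero-one codes of directed graphs}

Consider real vectors $\eta$ indexed by the pairs $(i|B)$ with $i\in N$ and $B\subseteq N\setminus\{i\}$. The code $\eta_G$ of a directed graph $G$ has $\eta_G(i|B)=1$ if $B=\pa_G(i)$, and zeros elsewhere. The polyhedron $\JJ$ from \cite{Jaa10} is given by {\em non-negativity}, {\em equality\/} and {\em cluster\/} constraints:
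\begin{align}
\eta(i|B)&\geq 0 &&\mbox{for all pairs } (i|B),\label{eq.nonneg}\\
\sum_{B\subseteq N\setminus\{j\}}\eta(j|B)&=1 &&\mbox{for } j\in N,\label{eq.equal}\\
\sum_{i\in C}\ \sum_{B\subseteq N\setminus C}\eta(i|B)&\geq 1 &&\mbox{for } C\subseteq N,\ |C|\geq 2.\label{eq.cluster}
\end{align}
We recall why it is an LP relaxation.

\begin{lemma}\label{lem.codes}
A vector is a lattice point of $\JJ$ if and only if it equals $\eta_G$ for an acyclic directed graph $G$.
\end{lemma}

\begin{proof}
An integral solution of (\ref{eq.nonneg})--(\ref{eq.equal}) selects one parent set for each node, so these solutions are the codes of directed graphs. For $\eta_G$, the inequality (\ref{eq.cluster}) says that some node of $C$ has no parent in $C$. If $G$ is acyclic, the first node of $C$ in a consistent ordering is such a node. If $C$ is the node set of a directed cycle, there is none.
\end{proof}

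\subsection{Standard imsets}

To any real vector $\eta$ assign
\begin{equation}
\uu^{\eta}=\delta_N-\delta_{\emptyset}-\sum_{(i|B)}\eta(i|B)\cdot(\delta_{\{i\}\cup B}-\delta_B).
\label{eq.map}
\end{equation}
The {\em standard imset\/} of an acyclic directed graph $G$ is $\uu_G=\uu^{\eta_G}$. The convex hull of these vectors is the {\em standard imset polytope}. Its {\em implicit approximation\/} $\Qi$ from \cite{SV11} consists of the vectors $\uu\in\mathbb{R}^{\calP}$ that satisfy the following {\em equality}, {\em specific\/} and {\em non-specific\/} constraints:
\begin{align}
\uu[\calP]=0,\quad \uu[\calA_{\{j\}}]&=0 &&\mbox{for } j\in N,\label{eq.u-equal}\\
\uu[\calA]&\leq 1 &&\mbox{for proper upper classes }\calA,\label{eq.spec}\\
\langle m,\uu\rangle&\geq 0 &&\mbox{for standardized supermodular } m.\label{eq.nonspec}
\end{align}
Here $m\in\mathbb{R}^{\calP}$ is {\em supermodular\/} if $m(S\cup T)+m(S\cap T)\geq m(S)+m(T)$ for all $S,T\subseteq N$, and {\em standardized\/} if it vanishes on sets with at most one element. These functions form a pointed polyhedral cone, so imposing (\ref{eq.nonspec}) only for its extreme rays, as in \cite{SH11}, gives the same polyhedron.

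The {\em explicit approximation\/} $\Qe$ from \cite{SH11} is given by (\ref{eq.u-equal}), (\ref{eq.spec}) and
\begin{equation}
\langle m_C,\uu\rangle\geq 0\qquad\mbox{for } C\subseteq N,\ |C|\geq 2,
\label{eq.u-cluster}
\end{equation}
where
\begin{equation}
m_C(T)=\max\{0,|C\cap T|-1\}=|C\cap T|-\chi_{\calA_C}(T).
\label{eq.mC}
\end{equation}

\subsection{Characteristic imsets}

The {\em characteristic imset\/} $\cc_G$ is the image of $\uu_G$ under the affine map
\begin{equation}
\cc(S)=1-\sum_{T\supseteq S}\uu(T)\qquad\mbox{for } S\subseteq N.
\label{eq.char}
\end{equation}
If sets are listed by cardinality, this system is triangular, with integer coefficients and $-1$ on the diagonal. Hence the map is a bijection of $\mathbb{R}^{\calP}$ and also of $\mathbb{Z}^{\calP}$.

\section{Transformation of the constraints}

Regard each pair $(i|B)$ as a {\em step\/} from the set $B$ to the set $\{i\}\cup B$, and $\eta(i|B)$ as the amount that flows along it. Then (\ref{eq.map}) says that $\delta_N-\delta_{\emptyset}-\uu^{\eta}$ lists, for each set, its inflow minus its outflow. A step {\em enters\/} a class if it starts outside the class and ends inside. It {\em leaves\/} the class if it starts inside and ends outside.

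\begin{example}
Let $N=\{a,b,c\}$ and $\uu=\delta_{abc}-\delta_{ab}-\delta_{bc}+\delta_{b}$. Then
$$
\delta_N-\delta_{\emptyset}-\uu=\delta_{ab}+\delta_{bc}-\delta_{\emptyset}-\delta_{b},
$$
so $\emptyset$ and $b$ supply one unit each, while $ab$ and $bc$ demand one unit each. We can send one unit from $\emptyset$ through $a$ to $ab$, and the other from $b$ to $bc$. The steps used are $(a|\emptyset)$, $(b|a)$ and $(c|b)$. Thus $\uu$ is the standard imset of $a\to b\to c$.
\end{example}

\subsection{From flows to imsets}

\begin{lemma}\label{lem.cut}
Let $\eta$ be any real vector and $\uu=\uu^{\eta}$.
\begin{itemize}
\item[(a)] If $\eta$ satisfies (\ref{eq.nonneg}), then $\uu$ satisfies (\ref{eq.spec}).
\item[(b)] $\eta$ satisfies (\ref{eq.equal}) if and only if $\uu$ satisfies (\ref{eq.u-equal}).
\item[(c)] Given (\ref{eq.equal}), $\eta$ satisfies (\ref{eq.cluster}) if and only if $\uu$ satisfies (\ref{eq.u-cluster}).
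\end{itemize}
\end{lemma}

\begin{proof}
No step leaves an upper class. Summing (\ref{eq.map}) over a proper upper class $\calA$ therefore gives
\begin{equation}
1-\uu[\calA]=\sum_{(i|B)\ \mathrm{enters}\ \calA}\eta(i|B),
\label{eq.cut}
\end{equation}
which proves (a). The step $(i|B)$ enters $\calA_C$ exactly when $i\in C$ and $B\subseteq N\setminus C$. So the left-hand sides of (\ref{eq.equal}) and (\ref{eq.cluster}) are $1-\uu[\calA_{\{j\}}]$ and $1-\uu[\calA_C]$. As $\uu[\calP]=0$ by (\ref{eq.map}), we get (b). Finally, (\ref{eq.mC}) and (\ref{eq.u-equal}) give
$$
\langle m_C,\uu\rangle=\sum_{j\in C}\uu[\calA_{\{j\}}]-\uu[\calA_C]=-\uu[\calA_C],
$$
and (c) follows.
\end{proof}

\subsection{From imsets to flows}

Given a set $E$ of steps, call a class {\em $E$-closed\/} if no step of $E$ leaves it. Unions and intersections of $E$-closed classes are $E$-closed. We build a flow one step at a time, sending along each step only what the remaining steps cannot carry.

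\begin{lemma}\label{lem.flow}
Let $d\in\mathbb{R}^{\calP}$ satisfy $d[\calP]=0$ and $d[\calA]\geq 0$ for every $E$-closed class $\calA$. Then
$$
d=\sum_{(i|B)\in E}\eta(i|B)\cdot(\delta_{\{i\}\cup B}-\delta_B)
$$
with coefficients $\eta(i|B)\geq 0$, which can be chosen integral if $d$ is integral.
\end{lemma}

\begin{proof}
We use induction on $|E|$. If $E$ is empty, then every class is $E$-closed. The components of $d$ are then non-negative and sum to zero, so $d=0$.

Otherwise remove one step from $E$, say from $S$ to $T$, and call the rest $E'$. Choose an $E'$-closed class $\calM$ with the least value of $d[\calM]$, and put
$$
\lambda=-d[\calM],\qquad d'=d-\lambda\cdot(\delta_T-\delta_S).
$$
The empty class is $E'$-closed, so $\lambda\geq 0$. Also $d'[\calP]=0$, and $\lambda$ and $d'$ are integral if $d$ is. We check that $d'[\calA]\geq 0$ for each $E'$-closed class $\calA$.
\begin{itemize}
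\item If $\calA$ contains both or neither of $S,T$, then it is $E$-closed and $d'[\calA]=d[\calA]\geq 0$.
\item If $S\in\calA$ and $T\notin\calA$, then $d'[\calA]=d[\calA]-d[\calM]\geq 0$ by the choice of $\calM$.
\item If $S\notin\calA$ and $T\in\calA$, then $T\in\calA\cup\calM$ and $S\notin\calA\cap\calM$. So both of these $E'$-closed classes are $E$-closed, and
$$
d'[\calA]=d[\calA]+d[\calM]=d[\calA\cup\calM]+d[\calA\cap\calM]\geq 0.
$$
\end{itemize}
Apply the induction hypothesis to $d'$ and $E'$, and give the removed step the coefficient $\lambda$.
\end{proof}

\begin{corollary}\label{cor.lift}
A vector $\uu\in\mathbb{R}^{\calP}$ satisfies (\ref{eq.u-equal})--(\ref{eq.spec}) if and only if $\uu=\uu^{\eta}$ for some $\eta$ satisfying (\ref{eq.nonneg})--(\ref{eq.equal}). If such a vector $\uu$ is integral, then $\eta$ can be chosen integral.
\end{corollary}

\begin{proof}
The ``if'' part is Lemma~\ref{lem.cut}(a),(b). Conversely, put $d=\delta_N-\delta_{\emptyset}-\uu$ and let $E$ be the set of all steps. The $E$-closed classes are the upper classes. For the proper ones, $d[\calA]=1-\uu[\calA]\geq 0$ by (\ref{eq.spec}). For the other two, $d[\calA]=0$, since $\uu[\calP]=0$. Lemma~\ref{lem.flow} gives $\eta\geq 0$ with $\uu=\uu^{\eta}$, integral if $\uu$ is. It satisfies (\ref{eq.equal}) by Lemma~\ref{lem.cut}(b).
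\end{proof}

\section{LP relaxation}

\begin{theorem}[Studen\'y and Haws \cite{SH11}]\label{thm.main}
Let $|N|\geq 2$.
\begin{itemize}
\item[(i)] The image of $\JJ$ under $\eta\mapsto\uu^{\eta}$ is $\Qe$.
\item[(ii)] The lattice points of $\Qe$ are exactly the standard imsets.
\item[(iii)] $\Qi$ is contained in $\Qe$ and contains all standard imsets.
\end{itemize}
In particular, both $\Qe$ and $\Qi$ are LP relaxations of the standard imset polytope.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor.lift} and Lemma~\ref{lem.cut}(c), the map $\eta\mapsto\uu^{\eta}$ takes $\JJ$ onto $\Qe$, and the lattice points of $\JJ$ onto those of $\Qe$. This gives (i) and, by Lemma~\ref{lem.codes}, (ii).

For (iii), note that if $S\cup T$ meets $C$ then at least one of $S,T$ does, and if $S\cap T$ meets $C$ then both do. Hence $-\chi_{\calA_C}$ is supermodular. By (\ref{eq.mC}), $m_C$ is then supermodular, and it is clearly standardized. So (\ref{eq.nonspec}) implies (\ref{eq.u-cluster}), that is, $\Qi\subseteq\Qe$.

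By (ii), it remains to verify the known fact that each $\uu_G$ satisfies (\ref{eq.nonspec}). Take a consistent ordering $i_1,\ldots,i_{|N|}$ for $G$ and put $N_r=\{i_1,\ldots,i_r\}$, $N_0=\emptyset$. Supermodularity of $m$, applied to $\{i_r\}\cup\pa_G(i_r)$ and $N_{r-1}$, gives
$$
m(\{i_r\}\cup\pa_G(i_r))-m(\pa_G(i_r))\leq m(N_r)-m(N_{r-1}).
$$
The right-hand sides add up to $m(N)-m(\emptyset)$, so $\langle m,\uu_G\rangle\geq 0$ by (\ref{eq.map}).
\end{proof}

\begin{example}
The inclusion $\Qi\subseteq\Qe$ is strict whenever $|N|\geq 3$. Let $\eta(i|\emptyset)=\eta(i|N\setminus\{i\})=\frac12$ for all $i\in N$, with zeros elsewhere. The left-hand side of (\ref{eq.cluster}) is $|C|/2$, so $\eta\in\JJ$ and $\uu^{\eta}\in\Qe$. But $\uu^{\eta}(N)=1-|N|/2<0$ violates (\ref{eq.nonspec}) for $m=\delta_N$. For $|N|=3$, this point corresponds to the fractional vertex found in \cite[Example 20]{SH11}.
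\end{example}

The version for characteristic imsets follows by a change of coordinates. For a proper upper class $\calA$, put
$$
\kappa_{\calA}(S)=\sum_{T\in\calA,\ T\subseteq S}(-1)^{|S\setminus T|}\qquad\mbox{for } S\subseteq N.
$$

\begin{corollary}\label{cor.char}
The image of $\Qe$ under (\ref{eq.char}) is given by
\begin{align*}
\cc(S)&=1 &&\mbox{for } S\subseteq N,\ |S|\leq 1,\\
\langle\kappa_{\calA},\cc\rangle&\geq 0 &&\mbox{for proper upper classes }\calA,\\
\sum_{S\subseteq C,\ |S|\geq 2}(-1)^{|S|}\cdot\cc(S)&\leq |C|-1 &&\mbox{for } C\subseteq N,\ |C|\geq 2.
\end{align*}
Its lattice points are exactly the characteristic imsets.
\end{corollary}

\begin{proof}
The first line restates (\ref{eq.u-equal}). If $m(T)=\sum_{S\subseteq T}k(S)$ for all $T\subseteq N$, then (\ref{eq.char}) gives
$$
\langle m,\uu\rangle=\sum_{S\subseteq N}k(S)\cdot(1-\cc(S))=m(N)-\langle k,\cc\rangle.
$$
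For $m=\chi_{\calA}$, inclusion--exclusion gives $k=\kappa_{\calA}$, and $m(N)=1$. So (\ref{eq.spec}) becomes the second line. For $m=m_C$, the binomial theorem gives
$$
m_C(T)=\sum_{S\subseteq C\cap T,\ |S|\geq 2}(-1)^{|S|},
$$
and $m_C(N)=|C|-1$. So (\ref{eq.u-cluster}) becomes the third line. The last claim follows from Theorem~\ref{thm.main}(ii), since (\ref{eq.char}) is a bijection of $\mathbb{Z}^{\calP}$.
\end{proof}

\section*{Conclusions}

Each group of constraints defining $\Qe$ has one role. For a lattice point $\uu$ whose components sum to zero, the specific inequalities provide an integral flow. The remaining equalities force the flow to use exactly one step $(j|B)$ for each variable $j$, which makes it the code of a directed graph. The cluster inequalities make this graph acyclic.

The proof uses the same inequalities as \cite{SH11}. It does not address the question, raised there, of how many of them can be omitted.

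\begin{thebibliography}{99}

\bibitem{CHS17} J.~Cussens, D.~Haws, M.~Studen\'y: Polyhedral aspects of score equivalence in Bayesian network structure learning. {\em Mathematical Programming\/} 164 (2017), 285--324.

\bibitem{Fra11} A.~Frank: {\em Connections in Combinatorial Optimization}. Oxford University Press, 2011.

\bibitem{GM14} D.~Gabrielli, I.~G.~Minelli: Stochastic monotonicity from an Eulerian viewpoint. arXiv:1403.3855.

\bibitem{Gal57} D.~Gale: A theorem on flows in networks. {\em Pacific Journal of Mathematics\/} 7 (1957), 1073--1082.

\bibitem{Hof60} A.~J.~Hoffman: Some recent applications of the theory of linear inequalities to extremal combinatorial analysis. {\em Proceedings of Symposia in Applied Mathematics\/} 10 (1960), 113--127.

\bibitem{Jaa10} T.~Jaakkola, D.~Sontag, A.~Globerson, M.~Meila: Learning Bayesian network structure using LP relaxations. In {\em Proceedings of AISTATS 2010}, 358--365.

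\bibitem{JS25} J.~Johnson, P.~Semnani: Characteristic imsets for cyclic linear causal models and the Chickering ideal. arXiv:2506.13407.

\bibitem{Stu05} M.~Studen\'y: {\em Probabilistic Conditional Independence Structures}. Springer, 2005.

\bibitem{SH11} M.~Studen\'y, D.~Haws: On polyhedral approximations of polytopes for learning Bayes nets. arXiv:1107.4708 (2011). Journal version: On polyhedral approximations of polytopes for learning Bayesian networks. {\em Journal of Algebraic Statistics\/} 4 (2013), 59--92.

\bibitem{SH14} M.~Studen\'y, D.~Haws: Learning Bayesian network structure: towards the essential graph by integer linear programming tools. {\em International Journal of Approximate Reasoning\/} 55 (2014), 1043--1071.

\bibitem{SHL10} M.~Studen\'y, R.~Hemmecke, S.~Lindner: Characteristic imset: a simple algebraic representative of a Bayesian network structure. In {\em Proceedings of the 5th European Workshop on Probabilistic Graphical Models\/} (2010), 257--264.

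\bibitem{SV11} M.~Studen\'y, J.~Vomlel: On open questions in the geometric approach to structural learning Bayesian nets. {\em International Journal of Approximate Reasoning\/} 52 (2011), 627--640.

\end{thebibliography}
\end{document}
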